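# The Burq–Tzvetkov random data theorem without Strichartz estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Tzvetkov proved that the cubic wave equation on a compact three-dimensional manifold is almost surely locally well-posed for randomized data in $H^s$, $s\ge 1/4$. Their proof combines Sogge's spectral bounds with variable-coefficient Strichartz estimates. We give a short proof of the full theorem that uses no Strichartz estimates. It is a single contraction in $L^p_xL^6_t$, with the time norm taken first. The argument also improves the conclusion at $s=1/4$, and it lowers the known threshold on manifolds with boundary from $s\ge5/14$ to $s>1/3$.

## 1. Introduction

Let $M$ be a smooth compact three-dimensional Riemannian manifold. Until Section 5 it has no boundary. Put $P=\sqrt{-\Delta}$, and let $(e_n)$ be any real orthonormal basis of $L^2(M)$ with $Pe_n=\lambda_ne_n$. Write $\langle y\rangle=(1+y^2)^{1/2}$ and $\mathcal H^s=H^s\times H^{s-1}$, where $\|\phi\|_{H^s}=\|\langle P\rangle^s\phi\|_{L^2}$.

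Let $(h_n)$ and $(l_n)$ each be a sequence of independent, real, mean-zero random variables on $(\Omega,\mathbb P)$, and set
$$K_m=\sup_n\big(\|h_n\|_{L^m(\Omega)}+\|l_n\|_{L^m(\Omega)}\big).$$
For real data $f=(\sum\alpha_ne_n,\sum\beta_ne_n)\in\mathcal H^s$, define
$$f^\omega=\Big(\sum h_n\alpha_ne_n,\ \sum l_n\beta_ne_n\Big),\qquad z(t)=\cos(tP)f_1^\omega+\frac{\sin(tP)}{P}f_2^\omega .$$
If $K_2<\infty$, then $f^\omega\in\mathcal H^s$ almost surely. We study
$$(\partial_t^2-\Delta)u+u^3=0,\qquad (u,\partial_tu)|_{t=0}=f^\omega. \tag{1}$$
A *solution* on $[-T,T]$ is a real function $u\in L^3([-T,T]\times M)$ that satisfies Duhamel's formula for (1), read coefficient by coefficient in the basis $(e_n)$.

### Previous results

The deterministic problem is ill-posed for $0<s<1/2$. Burq and Tzvetkov [3, Theorem 1] proved that, if $s\ge1/4$ and $K_4<\infty$, then (1) almost surely has a local solution, unique in a subspace of $z+C_tH^\sigma$ for some $\sigma\ge1/2$. The solution exists in $C([-T,T];H^s)$ with probability at least $1-CT^{1+\delta}$, where $\delta\geq 0$, and $\delta>0$ if $s>1/4$. For Gaussian or Bernoulli variables and $s>1/4$, the probability is at least $1-Ce^{-c/T^\delta}$.

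Their proof is the only one I know for general $M$. On $\mathbb T^3$ with the trigonometric basis, the eigenfunctions are uniformly bounded and much more is true [4]. For manifolds with boundary, [3, Theorem 2] gives $s\ge8/21$. Duan, Huang, Li and Yan [7] improved this to $s\ge5/14$, again using Strichartz estimates.

### The result

**Theorem 1.** *Let $s\ge1/4$, $f\in\mathcal H^s$ and $K_2<\infty$. Put*
$$a=\min(s,\tfrac12),\qquad p=\frac3{1-a}\in[4,6],\qquad \sigma=a+\tfrac12 .$$
*For each $0<T\le1$ there is an event $\Omega_T$ on which (1) has exactly one solution in $L^p(M;L^6(-T,T))$. This solution satisfies*
$$u-z\in C([-T,T];H^\sigma),\qquad (u,\partial_tu)\in C([-T,T];\mathcal H^s).$$
*There is $C=C(M,s)$ such that, for all real $m\ge2$ with $K_m<\infty$,*
$$\mathbb P(\Omega_T^c)\le\big(C\sqrt m\,K_m\|f\|_{\mathcal H^s}T^a\big)^m. \tag{2}$$
*In particular, the following hold with constants independent of $T$.*

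1. *Almost every $\omega$ belongs to some $\Omega_T$.*
2. *If $K_4<\infty$, then $\mathbb P(\Omega_T)\ge1-CT^{1+\delta}$, where $\delta=4a-1\ge0$. Thus $\delta>0$ when $s>1/4$.*
3. *If $K_m=O(\sqrt m)$, as for Gaussian or Bernoulli variables, then $\mathbb P(\Omega_T)\ge1-Ce^{-c/T^a}$ with $c>0$.*

This contains every assertion of [3, Theorem 1]. The two uniqueness spaces there can be taken to be $z+(C_tH^\sigma\cap L^p_xL^6_t)$ and $C_tH^s\cap L^p_xL^6_t$.

It also gives somewhat more. At $s=1/4$ the nonlinear part lies in $H^{3/4}$ rather than $H^{1/2}$, and the exponential bound includes this endpoint. Second moments suffice for almost sure existence.

### What is simpler

The main contribution is the proof. Its only deep input is the following classical theorem, on which [3] also relies. There it is applied to single eigenfunctions. We use it for clusters, the form in which Sogge proved it.

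**Sogge's theorem** [15]. *For $4\le q\le\infty$ and integers $j\ge1$,*
$$\|\mathbf 1_{[j-1,j)}(P)\|_{L^2\to L^q}\le Cj^{1-3/q}. \tag{S}$$

Besides Sogge's theorem, the proof in [3] uses:

- Kapitanskii's Strichartz estimates [9] and their inhomogeneous versions, in intersection and sum spaces over admissible pairs;
- fractional $L^4$-Sobolev spaces and their embeddings;
- separate fixed point arguments for $s=1/4$ and $s>1/4$;
- separate probabilistic arguments for finite moments and for subgaussian tails.

We remove the first two items, and replace each of the last two by a single argument. Apart from (S), the proof for $s\le1$ needs only textbook facts such as Plancherel's theorem and the Hölder, Minkowski and Hausdorff–Young inequalities. In the classical range $s>1$ we also use the usual product rule to propagate regularity.

The idea is easiest to see at $s=1/4$, where $p=4$. Each mode of $z$ is a standing wave, so extra integrability in time costs nothing: $z\in L^4_xL^6_t$. Hence $z^3\in L^{4/3}_xL^2_t$, and Plancherel's theorem applies in $t$ for each fixed $x$. The Duhamel operator becomes a resolvent depending on the time frequency $\tau$. To return to $L^4_xL^6_t$, its $L^{4/3}\to L^4$ norm need only belong to $L^3_\tau$. Summing (S) with the triangle inequality gives this with room to spare. So no sharp space-time estimate for the Duhamel operator has to be cited or reproved.

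**Credit.** The scheme of a random linear estimate followed by a contraction is that of [3]. Combining resolvent bounds with Plancherel's theorem in time goes back to Kato [10]. Bounding resolvents through clusters is standard [5, 6]. Estimate (9) below is the square function estimate of Mockenhaupt, Seeger and Sogge [12]; see also [2]. Norms with the time integral inside appear in [1, 13, 14]. Lemma 4 is the classical symmetrization and type 2 argument [11]. All of these steps are proved below. What is new is to solve (1) in this norm, which makes the Strichartz theory unnecessary.

## 2. The deterministic estimate

We write $\|\cdot\|_q$ for the norm of $L^q(M)$. Constants implicit in $\lesssim$ depend only on $M$ and $s$. Constants written $C_T$ may also depend on $T$.

Fix $0<T\le1$ and rescale time to $I=[-1,1]$. With $\Lambda=TP$, $U(t)=u(Tt)$ and $Z(t)=z(Tt)$, Duhamel's formula becomes
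$$U=Z-D(U^3),\qquad DF(t)=T^2\int_0^t\frac{\sin((t-t')\Lambda)}{\Lambda}F(t')\,dt'. \tag{3}$$
We work in the spaces
$$X=L^p(M;L^6(I)),\qquad Y=L^{p/3}(M;L^2(I)).$$
By Hölder's inequality, $\|U_1U_2U_3\|_Y\le\|U_1\|_X\|U_2\|_X\|U_3\|_X$. We use Minkowski's inequality in the form
$$\|g\|_{L^q_xL^\ell_\tau}\le\|g\|_{L^\ell_\tau L^q_x}\qquad (q\ge\ell).$$

First we restate (S) for $\Lambda$. For $\tau\in\mathbb R$, let $Q_\tau=\mathbf 1_{[\tau-1,\tau)}(\Lambda)$. Put $\gamma(q)=\frac12-\frac1q$ for $2\le q\le4$, and $\gamma(q)=1-\frac3q$ for $q\ge4$.

**Lemma 2.** *For $2\le q\le6$, we have $\|Q_\tau\|_{2\to q}\lesssim T^{3/q-3/2}\langle\tau\rangle^{\gamma(q)}$.*

*Proof.* The interval $[(\tau-1)/T,\tau/T)$ meets at most $3/T$ of the intervals $[j-1,j)$, and these have $j\le2\langle\tau\rangle/T$. For $q\ge4$, (S), Cauchy–Schwarz and orthogonality give the bound $CT^{-1/2}(\langle\tau\rangle/T)^{1-3/q}$, as claimed. The case $q=2$ is trivial, and Hölder's inequality gives the range $2<q<4$. ∎

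Let $r=1/a\in[2,4]$. This is the exponent conjugate to $p/3$, and
$$\gamma(p)=a\le s,\qquad \gamma(r)=1-\sigma,\qquad \gamma(p)+\gamma(r)=\tfrac12. \tag{4}$$
By Lemma 2 and duality, for integers $k\ge1$,
$$T^2\,\|Q_k\|_{2\to p}\,\|Q_k\|_{p/3\to2}\lesssim T^{2a}k^{1/2}. \tag{5}$$

**Lemma 3.** *There is $C_0=C_0(M,s)$ such that*
$$\|DF\|_X\le C_0T^{2a}\|F\|_Y. \tag{6}$$
*Moreover, $F\mapsto(DF,\partial_tDF)$ is bounded from $Y$ to $C(I;\mathcal H^\sigma)$.*

*Proof.* Since $p/3\le2$, finite sums $\sum F_n(t)e_n(x)$ with $F_n\in L^2(I)$ are dense in $Y$. Each coefficient of $DF$ depends continuously on $F\in Y$. We may therefore assume that $F$ is such a sum, and that it is real.

*Proof of (6).* By time reversal it suffices to treat $0\le t\le1$. Replace $F$ by zero outside $[0,1]$, and define $DF$ on all of $\mathbb R$ by (3). Put $G=e^{-t}F$ and $w=e^{-t}DF$; both vanish for $t<0$. Taking the Fourier transform in $t$ gives
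$$\widehat w(\tau)=T^2\big(\Lambda^2+(1+i\tau)^2\big)^{-1}\widehat G(\tau).$$
For real $\mu$ we have $|\mu^2+(1+i\tau)^2|=\langle\mu-\tau\rangle\langle\mu+\tau\rangle$. Write $\widehat w=\sum_{k\ge1}Q_k\widehat w$. The triangle inequality and (5) give
$$\|\widehat w(\tau)\|_p\lesssim T^{2a}\sum_{k\ge1}\frac{k^{1/2}}{\langle k-\tau\rangle\langle k+\tau\rangle}\,\|\widehat G(\tau)\|_{p/3}\lesssim T^{2a}\langle\tau\rangle^{-2/5}\|\widehat G(\tau)\|_{p/3}. \tag{7}$$
To check the last step, note that the sum is even in $\tau$. For $\tau\ge0$, the number $\langle k+\tau\rangle$ is at least each of $k$, $\langle\tau\rangle$ and $\langle k-\tau\rangle$. Hence
$$\langle k+\tau\rangle\ge k^{1/2}\langle\tau\rangle^{2/5}\langle k-\tau\rangle^{1/10}, \tag{8}$$
and $\sum_k\langle k-\tau\rangle^{-11/10}\lesssim1$.

The function $\langle\tau\rangle^{-2/5}$ belongs to $L^3(\mathbb R)$, and $\frac56=\frac13+\frac12$. Apply in turn Hausdorff–Young, Minkowski, (7) with Hölder, Minkowski, and Plancherel:
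$$
\begin{aligned}
\|w\|_{L^p_xL^6_t}&\lesssim\|\widehat w\|_{L^p_xL^{6/5}_\tau}\le\|\widehat w\|_{L^{6/5}_\tau L^p_x}\\
&\lesssim T^{2a}\|\widehat G\|_{L^2_\tau L^{p/3}_x}\le T^{2a}\|\widehat G\|_{L^{p/3}_xL^2_\tau}\lesssim T^{2a}\|F\|_Y .
\end{aligned}
$$
Since $|DF|\le e|w|$ on $[0,1]$, this proves (6).

*Proof of the $\mathcal H^\sigma$ bound.* Let $\phi$ be a finite sum of eigenfunctions. Checking on each $e_n$, we see that
$$\frac{e^{it}-1}{it}\,e^{it\Lambda}\phi=\int_{\mathbb R}e^{it\tau}Q_\tau\phi\,d\tau .$$
The scalar factor on the left has modulus at least $1/2$ on $I$. Plancherel, Minkowski, Lemma 2 and (4) therefore give
$$\|e^{it\Lambda}\phi\|_{L^r_xL^2_t(I)}^2\lesssim\int\|Q_\tau\phi\|_r^2\,d\tau\le C_T\int\langle\tau\rangle^{2(1-\sigma)}\|Q_\tau\phi\|_2^2\,d\tau\le C_T\|\phi\|_{H^{1-\sigma}}^2. \tag{9}$$
By duality, $\|\int_Je^{-it'\Lambda}F(t')\,dt'\|_{H^{\sigma-1}}\le C_T\|F\|_Y$ for every interval $J\subset I$. Now
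$$(\partial_t+i\Lambda)DF(t)=T^2e^{it\Lambda}\int_0^te^{-it'\Lambda}F(t')\,dt' .$$
Taking real and imaginary parts bounds $\partial_tDF$ and $PDF$ in $C(I;H^{\sigma-1})$ by $C_T\|F\|_Y$. Since $DF(0)=0$, the same bound holds for $DF$. Together these give the claim. ∎

## 3. The random free wave

**Lemma 4.** *If $m\ge2$ and $K_m<\infty$, then $\|Z\|_{L^m(\Omega;X)}\lesssim\sqrt m\,K_m\|f\|_{\mathcal H^s}$.*

*Proof.* The function $Z$ is the sum of two series of the form $\sum\xi_n\phi_n$, with
$$(\xi_n,\phi_n)=\big(h_n,\ \alpha_n\cos(tT\lambda_n)e_n\big)\quad\text{or}\quad\Big(l_n,\ \beta_n\frac{\sin(tT\lambda_n)}{\lambda_n}e_n\Big).$$
On $I$ we have $|\sin(tT\lambda_n)/\lambda_n|\lesssim\langle\lambda_n\rangle^{-1}$, including when $\lambda_n=0$. Lemma 2 with $T=1$ gives $\|e_n\|_p\lesssim\langle\lambda_n\rangle^{\gamma(p)}\le\langle\lambda_n\rangle^s$. So in both cases
$$\sum\|\phi_n\|_X^2\lesssim\|f\|_{\mathcal H^s}^2. \tag{10}$$

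Consider finite sums first. Let $\varepsilon_n$ be independent uniform signs, and let $q$ be an even integer with $\max(m,6)\le q\le3m$. For real $c_n$ we have Khinchin's inequality
$$\Big\|\sum\varepsilon_nc_n\Big\|_{L^q_\varepsilon}\le\sqrt q\,\Big(\sum c_n^2\Big)^{1/2}.$$
Indeed, expanding the $q$th moment shows that it can only increase when the signs are replaced by standard Gaussians, and it then equals $(q-1)!!\,(\sum c_n^2)^{q/2}$.

Both exponents of $X$ lie in $[2,q]$. Using Minkowski's inequality before and after Khinchin's, we get, for real $\psi_n\in X$,
$$\Big\|\sum\varepsilon_n\psi_n\Big\|_{L^m_\varepsilon X}\le\Big\|\,\Big\|\sum\varepsilon_n\psi_n\Big\|_{L^q_\varepsilon}\Big\|_X\le\sqrt q\,\Big\|\Big(\sum\psi_n^2\Big)^{1/2}\Big\|_X\le\sqrt q\,\Big(\sum\|\psi_n\|_X^2\Big)^{1/2}.$$

Let $(\xi_n')$ be an independent copy of $(\xi_n)$, and put $\eta_n=\xi_n-\xi_n'$. Take the signs independent of these variables. Then $(\eta_n)$ has the same law as $(\varepsilon_n\eta_n)$. Since the $\xi_n'$ have mean zero, Jensen's inequality and the last display, applied with $(\eta_n)$ fixed, give
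$$
\begin{aligned}
\Big\|\sum\xi_n\phi_n\Big\|_{L^mX}&\le\Big\|\sum\varepsilon_n\eta_n\phi_n\Big\|_{L^mX}\le\sqrt q\,\Big\|\sum\eta_n^2\|\phi_n\|_X^2\Big\|_{L^{m/2}}^{1/2}\\
&\le2\sqrt q\,K_m\Big(\sum\|\phi_n\|_X^2\Big)^{1/2}.
\end{aligned}
$$
By (10), both series converge in $L^m(\Omega;X)$ and satisfy the stated bound. Comparing coefficients identifies their sum with $Z$ almost surely. ∎

## 4. Proof of Theorem 1

Discard the null set on which $f^\omega\notin\mathcal H^s$. Put
$$R=(6C_0)^{-1/2}T^{-a},\qquad \Omega_T=\{\|Z\|_X\le R/2\}.$$

**Probability.** Lemma 4 and Markov's inequality give (2). Taking $m=2$ shows that $\bigcup_j\Omega_{1/j}$ has probability one, which is assertion 1. Taking $m=4$ gives assertion 2.

In assertion 3, the right side of (2) is at most $(AmT^a)^m$ for a constant $A>0$. Take $m=(eAT^a)^{-1}$. If $m\ge2$, then $\mathbb P(\Omega_T^c)\le e^{-m}$. If $m<2$, the bound $\mathbb P(\Omega_T^c)\le e^{2-m}$ is trivial.

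**Existence.** By (6) and Hölder's inequality,
$$\|D(U^3)-D(V^3)\|_X\le3C_0T^{2a}\max(\|U\|_X,\|V\|_X)^2\,\|U-V\|_X. \tag{11}$$
On the closed ball of radius $R$ in the real space $X$, the map $U\mapsto Z-D(U^3)$ thus has Lipschitz constant at most $1/2$. For $\omega\in\Omega_T$ it maps this ball into itself. Its fixed point solves (3).

**Uniqueness.** Let $U,V\in X$ be any two solutions. Let $t_0\in[0,1]$ be maximal such that $U=V$ almost everywhere on $[0,t_0]\times M$. Suppose $t_0<1$, and let $J=[t_0,t_1]$ with $t_0<t_1\le1$.

On $J$ we have $U-V=-D(\mathbf 1_JU^3-\mathbf 1_JV^3)$. By dominated convergence, $\|\mathbf 1_JU\|_X$ and $\|\mathbf 1_JV\|_X$ tend to zero as $t_1\downarrow t_0$. So for short $J$, (11) gives
$$\|\mathbf 1_J(U-V)\|_X\le\tfrac12\|\mathbf 1_J(U-V)\|_X .$$
Then $U=V$ on $J$, which contradicts the maximality of $t_0$. Negative times are treated in the same way.

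**Regularity.** Since $U^3\in Y$, Lemma 3 gives $(U-Z,\partial_t(U-Z))\in C(I;\mathcal H^\sigma)$. Also $(Z,\partial_tZ)\in C(I;\mathcal H^s)$. If $s\le1$, then $\sigma\ge s$, and the proof is complete.

For $s>1$, where $\sigma=1$, it remains to run the classical persistence of regularity argument. We use
$$\|v^3\|_{H^{s-1}}\lesssim\|v\|_6^2\,\|v\|_{W^{s-1,6}}\lesssim\|v\|_{H^1}^2\|v\|_{H^s}. \tag{12}$$
This follows in local charts from Sobolev embedding and two applications of the fractional Leibniz rule [8]. That rule states that
$$\|vw\|_{W^{\nu,q}}\le C\big(\|v\|_{W^{\nu,q_1}}\|w\|_{q_2}+\|v\|_{q_1}\|w\|_{W^{\nu,q_2}}\big)$$
in Bessel potential spaces, for $\nu>0$ and exponents in $(1,\infty)$ with $1/q=1/q_1+1/q_2$. Take $(q,q_1,q_2)=(3,6,6)$ and then $(2,3,6)$.

The iterates $U_0=0$, $U_{j+1}=Z-D(U_j^3)$ converge to $U$ in $X$. By Lemma 3 they also converge, and so are bounded, in $C(I;H^1)$. Hence (3) and (12) give
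$$\|U_{j+1}(t)\|_{H^s}\le B+B\Big|\int_0^t\|U_j(t')\|_{H^s}\,dt'\Big|$$
with $B$ independent of $j$. By induction, $\|U_j(t)\|_{H^s}\le Be^{B|t|}$. By Fatou's lemma, $U$ satisfies the same bound. Thus $U^3\in L^\infty(I;H^{s-1})$, and (3) gives $(U,\partial_tU)\in C(I;\mathcal H^s)$. ∎

## 5. Manifolds with boundary

Now let $M$ have smooth boundary, and impose Dirichlet or Neumann conditions. Define $P$, $e_n$ and $H^s$ using the corresponding Laplacian. Smith and Sogge [14, Theorem 7.1 and the comment following it] proved that (S) holds in this setting for $5\le q\le\infty$.

The proof of Lemma 2, now interpolating between $q=2$ and $q=5$, gives that lemma with
$$\gamma(q)=\frac23-\frac4{3q}\quad(2\le q\le5),\qquad \gamma(q)=1-\frac3q\quad(q\ge5).$$
In particular, $\gamma(4)=1/3$ and $\gamma(6)=1/2$.

**Theorem 5.** *Let $1/3<s\le1$. Choose $p\in(4,6]$ with $\gamma(p)=\min(s,1/2)$, and put*
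$$a=1-\frac3p>\frac14,\qquad \sigma=\frac53-\frac4p>\frac23 .$$
*With these exponents, Theorem 1 holds for the Dirichlet and Neumann problems.*

*Proof.* Again $r=1/a$ is conjugate to $p/3$. We still have $\gamma(p)\le s\le\sigma$ and $\gamma(r)=\frac4p-\frac23=1-\sigma$. The only change is that the factor $k^{1/2}$ in (5) and (7) becomes $k^\theta$, where
$$\theta=\gamma(p)+\gamma(r)=\begin{cases}\dfrac8{3p},&4<p\le5,\\[2mm] \dfrac13+\dfrac1p,&5\le p\le6.\end{cases}$$
In both cases $\theta<2/3$. Choose $0<\epsilon<2/3-\theta$ and replace (8) by
$$\langle k+\tau\rangle\ge k^\theta\langle\tau\rangle^{1-\theta-\epsilon}\langle k-\tau\rangle^\epsilon .$$
Then (7) holds with the weight $\langle\tau\rangle^{-(1-\theta-\epsilon)}$, which still belongs to $L^3(\mathbb R)$. The rest of the proof is unchanged. ∎

In particular, fourth moments give $\mathbb P(\Omega_T)\ge1-CT^{1+\delta}$ with $\delta>0$. The boundary results of [3, 7] assume sixth moments.
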